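\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ep}{\epsilon}
\newcommand{\tm}{\widetilde{m}}
\DeclareMathOperator{\leng}{leng}
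\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\Tr}{Tr}

\title{Extremal orbital integrals for $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E35; Secondary 05E05, 11R54}
\keywords{Orbital integrals; Serre invariant; total positivity}

\begin{document}

\begin{abstract}
Yun bounded the orbital integrals of the unit Hecke function on $\gl(n,F)$ in terms of a Serre invariant $\delta$ and a residue degree $r$, uniformly in $n$. We find the optimal bounds of this kind, for all $(\delta,r)$ and in every characteristic. The minimum is determined for every residue field $\FF_q$ and the maximum for $q\geq4$. The rule giving the maximum is false for $q=2,3$. For every $q$, the growth of the maximum in $\delta$ is governed by the first pole of the Rogers--Ramanujan continued fraction.
\end{abstract}

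\maketitle

\section{Introduction}
In this note we ask how small and how large an orbital integral on $\gl(n)$ can be, once the invariants appearing in Yun's estimate \cite[Theorem 1.5]{Y} are fixed. We attach to an elliptic element the numerical data of a resolution of its spectral curve. The extreme values turn out to occur at the two ends of a lexicographic order on these data.

\subsection{Orbital integrals}
Let $F$ be a non-archimedean local field of any characteristic, with integers $\calO_F$, uniformizer $\pi$ and residue field $\FF_q$. Let $\gamma\in\gl(n,F)$ be regular semisimple with characteristic polynomial in $\calO_F[X]$, and let $T_\gamma$ be its centralizer. Put
\[
O_\gamma=\int_{T_\gamma(F)\backslash\GL(n,F)}\mathbf{1}_{\gl(n,\calO_F)}(g^{-1}\gamma g)\,dg,
\]
where $\GL(n,\calO_F)$ and the maximal compact subgroup of $T_\gamma(F)$ have volume one.

Let $P_i$, $i\in B(\gamma)$, be the irreducible factors of the characteristic polynomial. Let $R_i=\calO_F[X]/(P_i)$, with fraction field $E_i$. Denote by $q^{d_i}$ and $q^{d_ir_i}$ the sizes of the residue fields of $R_i$ and $E_i$, and put $\delta_i=\leng_{R_i}(\calO_{E_i}/R_i)$. Let $\rho(\gamma)$ be the sum of the valuations of the resultants of the unordered pairs of distinct factors. Yun's estimate is
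\begin{equation}\label{yun}
q^{\rho(\gamma)}\prod_{i}N_{\delta_i,r_i}(q^{d_i})\leq O_\gamma\leq q^{\rho(\gamma)}\prod_{i}M_{\delta_i,r_i}(q^{d_i})
\end{equation}
for explicit monic polynomials $N_{\delta,r}$ and $M_{\delta,r}$ of degree $\delta$. When $\gamma$ is elliptic we drop the index $i$.

\subsection{Types}
An \emph{$n$-sequence} is a sequence $\sigma=(m_1,f_1,\dots,m_s,f_s)$ of positive integers for which
\[
n_1=n,\qquad n_{i+1}=\gcd(m_i,n_i)/f_i
\]
are integers, $m_i\leq n_i$ and $n_i>1$ for $i\leq s$, and $n_{s+1}=1$. The only $1$-sequence is the empty one. Put $\Delta(m,n)=\frac12\bigl((m-1)(n-1)+\gcd(m,n)-1\bigr)$, which is an integer, and
\[
r(\sigma)=f_1\cdots f_s,\qquad \delta(\sigma)=\sum_{i=1}^sf_1\cdots f_{i-1}\Delta(m_i,n_i).
\]
By induction, $r(\sigma)$ divides $n$ and $m_1$.

A \emph{type of multiplicity $m$} is an $m$-sequence with $m_1=m$ (or the empty sequence, if $m=1$). Let $\calT_{\delta,r}$ be the finite set of types with invariants $\delta$ and $r$. We call $(\delta,r)$ \emph{admissible} if $\calT_{\delta,r}\neq\varnothing$. We order types, and also $n$-sequences for fixed $n$, by the lexicographic order on
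\[
(m_1,-f_1,m_2,-f_2,\dots).
\]

\subsection{The bounds $N^*_{\delta,r}$ and $M^*_{\delta,r}$}\label{ss:poly}
For a power series $H=\sum h_cz^c$ with $h_0=1$, define
\begin{equation}\label{dyck}
\calD_{m,n}(H;t)=\sum t^{i_1+\cdots+i_m}h_{c_1}\cdots h_{c_m},\qquad i_j=c_1+\cdots+c_j-\lceil jn/m\rceil.
\end{equation}
The sum is over integers $c_j\geq0$ with total $n$ such that all $i_j\geq0$. Thus it counts Dyck paths in an $m\times n$ rectangle by area and vertical runs.

Given an $n$-sequence $\sigma$, start from $H_1=1/(1-z)$ and $t_1=1/x$. Write $m_i/n_i=a/b$ in lowest terms and set
\[
H_i'=1+\sum_{\ell\geq1}\calD_{a\ell,b\ell}(H_i;t_i)z^\ell,\qquad H_{i+1}(z^{f_i})=\prod_{\zeta^{f_i}=1}H_i'(\zeta z),\qquad t_{i+1}=t_i^{f_i}.
\]
Let $O_\sigma(x)$ be $x^{\delta(\sigma)}$ times the coefficient of $z$ in $H_{s+1}$.

Let $(\delta,r)$ be admissible, and let $\tau^-$ and $\tau^+$ be the least and the greatest element of $\calT_{\delta,r}$. For $f\mid r$, let $\tau^+_f$ be the greatest element that has the same multiplicity as $\tau^+$ and has $f_1=f$, if there is one. Define
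\[
N^*_{\delta,r}(x)=O_{\tau^-}(x),\qquad M^*_{\delta,r}(x)=\max_{f\mid r}O_{\tau^+_f}(x).
\]
For $\delta=0$ both are taken to be $1$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\gamma$ be as above. The pairs $(\delta_i,r_i)$ are admissible, and the following hold.
\begin{enumerate}
\item For every $q$ we have $O_\gamma\geq q^{\rho(\gamma)}\prod_{i\in B(\gamma)}N^*_{\delta_i,r_i}(q^{d_i})$.
\item For $q\geq4$ we have $O_\gamma\leq q^{\rho(\gamma)}\prod_{i\in B(\gamma)}M^*_{\delta_i,r_i}(q^{d_i})$. Moreover $M^*_{\delta,r}(q)=O_{\tau^+}(q)$ for $q\geq4$ whenever $r$ is $1$ or a prime power.
\item Both bounds are attained. For every $F$ and every admissible $(\delta,r)$, each of $N^*_{\delta,r}(q)$ and $M^*_{\delta,r}(q)$ is the orbital integral of an elliptic element of some $\gl(n,F)$ with $d=1$ and invariants $(\delta,r)$.
\item The inequality in \textup{(2)} is false for $q=2$ and for $q=3$. It fails for the characteristic polynomial $X^{11}-\pi^{20}$, where $(\delta,r)=(95,1)$.
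\end{enumerate}
\end{theorem}

For example,
\[
N^*_{\delta,1}=x^\delta+x^{\delta-1}+\cdots+1,\qquad N^*_{\delta,2}=x^\delta+2(x^{\delta-1}+\cdots+1).
\]
If $\delta=\binom m2$ and $r=1$, then $\tau^+=(m,1,1,1)$ and $M^*_{\delta,1}(x)=x^\delta C_m(1/x)$. Here $C_m(t)=\calD_{m,m}(H_1;t)$ is the Catalan polynomial of Carlitz and Riordan \cite{CR}. For $(\delta,r)=(5,1)$, the bounds in \eqref{yun} are $x^5+1$ and $x^5+4x^4+3x^3+2x^2+x+1$, whereas $N^*_{5,1}=M^*_{5,1}$. By part (4), the maximum for $(95,1)$ is not given by one polynomial valid for all $q$.

Our second result gives the size of the maximum for all $q$. Put $t=1/q$ and
\[
A(z)=\sum_{j\geq0}\frac{t^{j(j-1)}(-z)^j}{(1-t)\cdots(1-t^j)}.
\]
Let $1/\lambda$ be the least positive zero of $A$. It is the first pole of the Rogers--Ramanujan continued fraction $A(tz)/A(z)$. We will see that $1+t\leq\lambda\leq(1-t)^{-1}$.

\begin{theorem}\label{th:size}
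Let $q$ be arbitrary. Let $\gamma$ be elliptic with $d=1$, and let $m$ be the multiplicity of the local ring $\calO_F[\gamma]$. Then
\[
\lambda^{m}\leq\frac{O_\gamma}{q^\delta(1-q^{-r})}\leq\lambda^{\sqrt{2\delta}+2}.
\]
For every $F$ and every admissible $(\delta,r)$, some such $\gamma$ has $m>\sqrt{2\delta}-2r$.
\end{theorem}

So for fixed $r$ the maximum of $\log(O_\gamma/q^\delta)$ is $\sqrt{2\delta}\log\lambda+O(1)$, with $\log\lambda$ close to $1/q$. In contrast, $\log(M_{\delta,r}(q)/q^\delta)\geq(2+o(1))\sqrt{\delta/q}$ as $\delta\to\infty$; to see this, keep the partitions with $\lfloor\sqrt{\delta/q}\rfloor$ parts in Yun's definition. For $q=2,3$ we do not determine the maximum exactly. Theorem \ref{th:size} gives it up to a factor $\lambda^{2r+2}$.

Cho, Kang and Lee \cite{CKL} improved the lower bound in \eqref{yun}, in characteristic zero or greater than $n$, using a further invariant of $\gamma$. Kivinen and Tsai \cite{KT}, building on work of Waldspurger, gave a Dyck path formula for $O_\gamma$ when $\gamma$ is tamely ramified, and applied it to estimates. Oblomkov \cite{O1,O2} removed the tameness hypothesis for branches in equal characteristic with $r=1$. These formulas evaluate $O_\gamma$ for a given $\gamma$. Our contribution is the comparison of different $\gamma$. To our knowledge the two theorems above are new even for tamely ramified elements.

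\subsection{Method of proof}
In \S\ref{s:count} we check that the formula of \cite{KT} holds in the generality we need. The method of that section is not ours. The use of the theorem of He and Nie \cite{HN} to get a universal recursion is taken from \cite[\S2.3]{KT} and \cite{O1}, and the idea of identifying the recursion on tame elements is stated in \cite{O1}.

The recursion preserves positivity in the Hall--Littlewood basis. In \S\ref{s:alph} we combine this with the theory of totally positive sequences, and find that each blow-up acts on sequences of nonnegative real numbers. When the first term of such a sequence dominates, orbital integrals are ordered lexicographically. In \S\ref{s:ext} we show that this is the case near both ends of $\calT_{\delta,r}$.

\section{Fractional ideals of planar orders}\label{s:count}

\subsection{Symmetric functions}\label{ss:sym}
Let $q$ be a prime power and $t=1/q$. We use real symmetric functions, with power sums $p_j$ and Hall--Littlewood functions $Q_\mu$ of parameter $t$, as in \cite[III]{Mac}. The one-row functions are given by
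\begin{equation}\label{Q}
\sum_{c\geq0}Q_cz^c=\exp\sum_{j\geq1}(1-t^j)p_j\frac{z^j}{j}.
\end{equation}
For coprime $a,b$ and for $f\geq1$, define algebra endomorphisms by
\[
\varphi_{a/b}(Q_\ell)=\calD_{a\ell,b\ell}\Bigl(\sum Q_cz^c;t\Bigr),\qquad \psi_f(p_j)=p_{fj}.
\]

Let $\tm_\nu$ be the image of the monomial function of $\nu$ under $p_j\mapsto(1-t^j)p_j$. For a finite module $V$, let $\fl_\nu(V)$ be the number of filtrations by submodules whose successive quotients have $q^{\nu_1},q^{\nu_2},\dots$ elements. Put $\ch(V)=\ch_q(V)=\sum_\nu\fl_\nu(V)\tm_\nu$. If $V$ has type $\mu$ over a discrete valuation ring with residue field $\FF_q$, the Hall algebra isomorphism \cite[III.3--4]{Mac} gives
\begin{equation}\label{hall}
\ch(V)=q^{n(\mu)}Q_\mu,\qquad n(\mu)=\sum(i-1)\mu_i.
\end{equation}
If the residue field is $\FF_{q^f}$ instead, then $\ch_q(V)=\psi_f(\ch_{q^f}(V))$. For $\FF_q[\theta]$-modules, $\ch$ is multiplicative on direct sums with disjoint supports. At the point $\bg=(1,t,t^2,\dots)$, every $\ch(V)$ takes the value $1$.

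\subsection{The setup}\label{ss:R}
Let $R$ be an order in a finite product $E$ of finite extensions of $F$. Let $X_R$ be the set of its fractional ideals, and let $\Lambda\subset E^\times$ be a free abelian group complementary to $\calO_E^\times$. By \cite[(4.1), Corollary 4.10]{Y},
\begin{equation}\label{levi}
O_\gamma=\#(\Lambda\backslash X_{\calO_F[\gamma]})=q^{\rho(\gamma)}\prod_{i\in B(\gamma)}\#(\Lambda_i\backslash X_{R_i}).
\end{equation}

Call $R$ \emph{planar} if it is local and its maximal ideal $\mathfrak m$ has two generators $u,v\in E^\times$. For the rest of this section $R$ is planar and $q$ is the size of its residue field. Put $n=\leng(R/uR)$ and $m=\leng(R/vR)$, and order the generators so that $m\leq n$. Write $(m,n)=(a\ell,b\ell)$ with $\ell=\gcd(m,n)$. We assume that $\theta=v^b/u^a$ lies in $\calO_E^\times$; this is automatic when $E$ is a field.

Choose integers $i,j$ with $bi+aj=1$, and put
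\[
u'=u^iv^j,\qquad R'=R[u',\theta^{\pm1}].
\]
Then $u=u'^b\theta^{-j}$ and $v=u'^a\theta^i$. So $R'/u'R'$ is a quotient of $\FF_q[\theta^{\pm1}]$, and $M/u'M$ has dimension $\ell$ over $\FF_q$ for $M\in X_{R'}$. Define
\[
\bff(R,u)=\sum_{M\in\Lambda\backslash X_R}\ch_q(M/uM),\qquad \bff'=\sum_{M\in\Lambda\backslash X_{R'}}\ch_q(M/u'M).
\]

\begin{lemma}\label{l:length}
The ring $R$ has multiplicity $m$, and $\leng_R(R'/R)=\Delta(m,n)$.
\end{lemma}
\begin{proof}
The element $u/v$ is integral, so $\mathfrak m^j=v^jR[u/v]$ for large $j$, and the multiplicity is $m$. By Cohen's theorem, $R$ is a hypersurface in a regular local ring of dimension two. Hence $\leng(R/\mathfrak m^j)=jm-\binom m2$ for large $j$, and $R[u/v]/R$ has length $\binom m2$.

If $m=n$, then $R[u/v]=R'$ and we are done. Otherwise $R[u/v]$ is planar with generators $u/v$ and $v$. It has the same residue field and leads to the same $R'$. Since $\Delta(m,n)=\Delta(m,n-m)+\binom m2$, the lemma follows by induction.
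\end{proof}

\begin{theorem}\label{th:rec} With this notation:
\begin{enumerate}
\item $\bff(R,u)=q^{\Delta(m,n)}\varphi_{a/b}(\bff')$.
\item For every prime power $q$ and all coprime $a\leq b$, each $\varphi_{a/b}(Q_\nu)$ is a nonnegative linear combination of the $Q_\mu$.
\end{enumerate}
\end{theorem}

The case $n=1$ is trivial, so we assume $n\geq2$. In mixed characteristic $u$ need not be a uniformizer of any subfield of $E$. We therefore work with chains of fractional ideals in place of an affine flag variety.

\subsection{Chains}
A \emph{chain} is a decreasing sequence $M=(M_i)_{i\in\ZZ}$ in $X_R$ with simple successive quotients and $M_{i+n}=uM_i$. Let $\widetilde W$ be the group of bijections $w$ of $\ZZ$ with $w(i+n)=w(i)+n$. Its simple reflection $s_i$ exchanges $i-1$ and $i$, and its length function is denoted $l$. The Jordan--H\"older bijection of two chains is the element $w=\inv(M,M')$ of $\widetilde W$ characterized by
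\begin{equation}\label{inv}
\leng(M'_i/M'_i\cap M_j)=\#\{i'\geq i:\ w(i')<j\}.
\end{equation}

An \emph{$s_i$-panel} is the set of chains that agree with a given one outside $i+n\ZZ$. Let $M'$ run through such a panel. The filtration induced by $M$ on the length two module $M'_{i-1}/M'_{i+1}$ singles out one choice of $M'_i$. This gives:
\begin{itemize}
\item[(P)] For one member of the panel, $\inv(M,M')$ is an element $w$ with $w<ws_i$. For all other members it is $ws_i$. The same holds on the left when $M$ varies in a panel.
\end{itemize}
By (P) and induction on $l(w')$, if $\inv(M,M')=w$ and $\inv(M',M'')=w'$ with $l(ww')=l(w)+l(w')$, then $\inv(M,M'')=ww'$.

\begin{lemma}\label{l:univ}
There are $c_{\mu\nu}\in\QQ(q)$, for $|\mu|=n$ and $|\nu|=\ell$, which depend only on $m,n$, have no poles at $q>1$, and satisfy the following. The function $\phi_\mu=\sum_\nu c_{\mu\nu}\fl_\nu$ is nonnegative on all $\FF_q[\theta^{\pm1}]$-modules of dimension $\ell$, and
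\begin{equation}\label{univ}
\#\{M\in\Lambda\backslash X_R:\ M/uM\text{ has type }\mu\}=\sum_{M\in\Lambda\backslash X_{R'}}\phi_\mu(M/u'M).
\end{equation}
\end{lemma}
\begin{proof}
Let $I(w)$ be the number of chains modulo $\Lambda$ with $\inv(M,vM)=w$. It vanishes outside the finite set $\calW$ of those $w$ with $w(i)>i$ for all $i$ and $\sum_{i=1}^n(w(i)-i)=mn$.

\emph{Passing to chains.} Let $\mu'$ be the transpose of $\mu$ and $i_j=\mu'_1+\cdots+\mu'_j$. Consider the condition $vM_{i_j}+M_n=M_{i_{j+1}}$ for all $j\geq0$. It says that $M_0/uM_0$ has type $\mu$ and that the chain refines the filtration $v^jM_0+uM_0$. By \eqref{inv} it depends only on $\inv(M,vM)$. So the left side of \eqref{univ} is a sum of certain $I(w)$, divided by the product of the numbers of complete flags in the spaces $\FF_q^{\mu'_j}$.

\emph{Reducing the length.} Let $w\in\calW$ and $s=s_i$ satisfy $sws\neq w$ and $l(sws)\leq l(w)$. Then $w(i-1)\neq i$, for otherwise $ws>w$ and $sw>w$, which gives $l(sws)=l(w)+2$. It follows that the four elements of $\langle s\rangle w\langle s\rangle$ lie in $\calW$ and that none sends $i-1$ to $i$. Let $y$ be the shortest of them.

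If $\inv(M,vM)$ lies in this double coset, then $u$ and $v$ kill $M_{i-1}/M_{i+1}$. So the $s$-panel of $M$ has $q+1$ members. By (P) it contains chains $M^{(1)},M^{(2)}$ such that $\inv(M',vM'')=s^{e_1}ys^{e_2}$ for all $M',M''$ in the panel. Here $e_1,e_2\in\{0,1\}$, with $e_1=0$ exactly when $M'=M^{(1)}$, and $e_2=0$ exactly when $M''=M^{(2)}$.

Now take $M'=M''$. If $M^{(1)}=M^{(2)}$, we see $y$ once and $sys$ $q$ times. Otherwise we see $sy$ and $ys$ once each, and $sys$ $q-1$ times. Summing over panels gives
\begin{equation}\label{DL}
I(sy)=I(ys),\qquad I(sys)=qI(y)+(q-1)I(sy).
\end{equation}

We use the following theorem of He and Nie (\cite{HN}; see \cite[Theorem 2.3]{He}). By conjugations with simple reflections, none of which increases the length, every element of $\widetilde W$ can be moved into a coset $W_J\xi$ of this kind: $W_J$ is a finite standard parabolic subgroup, $\xi$ normalizes $W_J$ and is shortest in $W_J\xi$, and $l(\xi^j)=jl(\xi)$ for all $j\geq1$. By \eqref{DL} and induction on length, each $I(w)$ with $w\in\calW$ is a combination of values of $I$ at elements of $\calW$ in such cosets. The coefficients lie in $\ZZ_{\geq0}[q-1]$ and do not depend on $R$.

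\emph{The remaining elements.} Suppose $w=\inv(M,vM)\in W_J\xi$. Lengths add in the product of $\xi$ with any element of $W_J\xi^j$. So (P) and induction give $\inv(M,v^jM)\in W_J\xi^j$, of length at least $jl(\xi)$. But $v^{bj}M$ is a renumbering of $\theta^jM$, and there are only finitely many chains $\theta^jM$. Hence $l(\xi)=0$, and $\xi$ is the shift by $m$. We discard all terms with $l(\xi)>0$.

The set $J\subsetneq\ZZ/n$ is stable under this shift. After renumbering the chains, we may assume that it contains no multiple of $\ell$. The chains counted by $I(w)$ then satisfy $vM_{\ell i}=M_{\ell(i+a)}$ and $uM_{\ell i}=M_{\ell(i+b)}$. Equivalently, $M_0\in X_{R'}$ and $M_{\ell i}=u'^iM_0$.

Fix such an $M_0$ and put $V=M_0/u'M_0$. For each $j$, the ideals $v^{-j}M_{jm+i}$ with $0\leq i\leq\ell$ define a complete flag $\calF_j$ of subspaces of $V$. The flags $\calF_0,\dots,\calF_{b-1}$ may be chosen freely and determine the chain, and $\calF_b=\theta^{-1}\calF_0$. The condition $\inv(M,vM)=w$ prescribes the relative position of each pair $\calF_j,\calF_{j+1}$.

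The number of solutions is nonnegative for every $\theta\in\GL(V)$. It is the trace, on functions on the set of flags, of $\theta$ composed with a product of $b$ standard Hecke operators. Decompose this space under $\GL(V)$ and the Hecke algebra. The character values of the Hecke algebra are polynomials in $q$ \cite{GP}. The unipotent characters of $\GL(V)$ are integer combinations of the $\fl_\nu$, with coefficients independent of $q$ \cite[IV]{Mac}. So the trace has the required form.
\end{proof}

\subsection{Proof of Theorem \ref{th:rec}}
Define a linear map by $\Phi(\tm_\nu)=\sum_\mu c_{\mu\nu}q^{n(\mu)}Q_\mu$. By \eqref{hall} and \eqref{univ}, we have $\bff(R,u)=\Phi(\bff')$. If $\theta$ is unipotent of type $\nu$ on $V$, then
\[
\Phi(q^{n(\nu)}Q_\nu)=\sum_\mu\phi_\mu(V)q^{n(\mu)}Q_\mu,
\]
and the coefficients are nonnegative. It remains to show that $\Phi=q^{\Delta(m,n)}\varphi_{a/b}$ in degree $\ell$. Both sides are rational in $q$, so we may take $q$ to be a large prime and $F=\FF_q((\pi))$.

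Given a partition $\nu$ of $\ell$, choose $c_i\in\FF_q^\times$ with distinct $b$-th powers. Put
\[
\varpi_i=\pi^{1/(b\nu_i)},\qquad E=\prod_i F(\varpi_i),\qquad v_i=c_i\varpi_i^{a\nu_i}(1+\varpi_i).
\]
Take $u=\pi$, $v=(v_i)$ and $R=\calO_F[v]$. Then $\theta=(c_i^b(1+\varpi_i)^b)_i$ generates $\calO_E$. Thus $R'=\calO_E$ and $\bff'=\prod Q_{\nu_i}$.

The coefficients of $\bff(R,\pi)$ in the basis $\tm$ are the parahoric orbital integrals of the tame element $v$. In our notation, \cite[Theorems 1.8 and 1.10, Remark 1.9]{KT} state that
\[
\bff(\calO_F[v_i],\pi)=q^{\delta_i}\varphi_{a/b}\varphi_{1/\nu_i}(Q_1)=q^{\delta_i}\varphi_{a/b}(Q_{\nu_i}),
\]
and that $\bff(R,\pi)$ is a scalar multiple of the product of these functions. (For $a=b=1$ their expression is $\varphi_{(\nu_i+1)/\nu_i}(Q_1)$. This is the same function, since $\calD_{c+1,c}=\calD_{c,c}$.) Evaluating at $\bg$ and using \eqref{levi} shows that the scalar is $q^{\rho(v)}$.

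Finally $\rho(v)+\sum\delta_i=\leng(\calO_E/R)=\Delta(m,n)$, by \cite[\S4.1]{Y} and Lemma \ref{l:length}. So the two maps agree on the basis $\prod Q_{\nu_i}$. \qed

\begin{cor}\label{c:formula}
\begin{enumerate}
\item Let $R$ be a planar order in a field $E$, with $\delta=\leng_R(\calO_E/R)$ and residue degree $r$. There is a type $\tau\in\calT_{\delta,r}$, with the same multiplicity as $R$, such that $\#(\Lambda\backslash X_R)=O_\tau(q)$.
\item Over every $F$, every type arises in this way from $\calO_F[\gamma]$, for some elliptic regular semisimple $\gamma$ with $d=1$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The maximal ideal of $R'$ is generated by $u'$ and $v'=g(\theta)$, where $g$ lifts the minimal polynomial of the residue of $\theta$. Put $f=\deg g$. Then $R'$ has residue field $\FF_{q^f}$, and $\bff'=\psi_f(\bff(R',u'))$. Adding $u'$ to $v'$ if necessary, we have $\leng(R'/v'R')\leq\leng(R'/u'R')=\ell/f$.

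Repeat the construction until $n=1$, recording the pairs $(m,f)$. The process stops, because $R'\neq R$ unless $m=1$. We obtain an $n$-sequence $\sigma$ with $r(\sigma)=r$. Lemma \ref{l:length} gives $\delta(\sigma)=\delta$, and Theorem \ref{th:rec} gives
\begin{equation}\label{iterate}
\bff(R,u)=q^{\delta}\varphi_{m_1/n_1}\psi_{f_1}\cdots\varphi_{m_s/n_s}\psi_{f_s}\bigl((1-t^r)p_1\bigr).
\end{equation}
Here the $i$-th map $\varphi$ has parameter $t^{f_1\cdots f_{i-1}}$. By \eqref{Q}, evaluating the right side at $\bg$ is the recursion of \S\ref{ss:poly}. So $\#(\Lambda\backslash X_R)=O_\sigma(q)$. If $m<n$ at the start, we may replace $u$ by $u+v$. Then $m=n$ and $\sigma$ is a type.

(2) Start with $A_1=\calO_F[[X]]$ and $(u_1,v_1)=(\pi,X)$. Given a complete regular local ring $A_i$ with parameters $u_i,v_i$, form $u'$ and $\theta$ using $a/b=m_i/n_i$. The ring $A_i[u',\theta^{\pm1}]$ is a chart of an iterated point blow-up. Its quotient by $u'$ is the Laurent polynomial ring in $\theta$ over the residue field. Let $g$ lift an irreducible polynomial of degree $f_i$ with nonzero constant term. Let $A_{i+1}$ be the completion at $(u_{i+1},v_{i+1})=(u',g(\theta))$.

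The discrete valuation ring $A_{s+1}/(v_{s+1})$ is finite over $\calO_F$. The images of the $A_i$ in it are planar orders, each obtained from the previous one as in \S\ref{ss:R}. By descending induction, $u_i$ and $v_i$ have colengths $n_i$ and $m_i$ in the $i$-th image. So the image $\gamma$ of $X$ has degree $n_1$ and yields the given type.

Suppose that the minimal polynomial $P$ of $\gamma$ is inseparable. The strict transform of $P=0$ is $v_{s+1}=0$, so $P$ is a unit times $u_{s+1}^cv_{s+1}$ in $A_{s+1}$. For large $N$, the polynomial $P+\pi^NX$ is a unit times $u_{s+1}^c\tilde v$, with $\tilde v\equiv v_{s+1}\bmod u_{s+1}^2$. Use $\tilde v$ in place of $v_{s+1}$. We get an element of the same degree and type, and its minimal polynomial $P+\pi^NX$ is separable.
\end{proof}

In particular, for a type $\tau$ the Laurent polynomial $O_\tau\in\ZZ[x^{\pm1}]$ is integral at all prime powers, hence is a polynomial.

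\section{Positive specializations}\label{s:alph}

\subsection{Alphabets}
In this section $1/t$ is a prime power. An \emph{alphabet} is a summable sequence $\bx=(x_1\geq x_2\geq\cdots\geq0)$ with $x_1>0$. Write $\bx^f=(x_1^f,x_2^f,\dots)$ and $\ep=\ep(\bx)=(x_2+x_3+\cdots)/x_1$. Define
\[
\alpha=\log\bigl(1+(1-t)\ep\bigr),\quad \beta=\log\Bigl(1+(1-t)\ep+\frac{\ep^2}{1-\ep}\Bigr),\quad \omega=\log(1+\ep),
\]
with $\beta=\infty$ if $\ep\geq1$. When $\ep\leq t^2$ we have
\begin{equation}\label{abo}
\alpha\leq\beta\leq\omega\leq\frac{\alpha}{1-t},\qquad \beta-\alpha\leq\frac{\ep}{(1-t)(1-\ep)}\,\alpha.
\end{equation}
The first chain uses $\ep/(1-\ep)\leq t$ and concavity. The last inequality uses $h/(1+h)\leq\log(1+h)\leq h$.

\begin{prop}\label{p:alph}
Let $a\leq b$ be coprime and let $\bx$ be an alphabet. There is an alphabet $\by=\varphi_{a/b}\bx$ such that $P(\by)=(\varphi_{a/b}P)(\bx)$ for all symmetric functions $P$. If $x_1=1$, then:
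\begin{enumerate}
\item $\log y_1\geq a\alpha$ and $p_1(\by)\leq p_1(\bx)^b$;
\item if $a<b$, then $\log p_1(\by)\leq a\beta$;
\item if $a=b=1$, then $p_1(\by)=p_1(\bx)$ and $\log p_2(\by)\leq2\beta$.
\end{enumerate}
\end{prop}
\begin{proof}
By homogeneity we may assume $x_1=1$. Write $\varphi=\varphi_{a/b}$ and
\[
H=\sum_c Q_c(\bx)z^c=\prod_i\frac{1-tx_iz}{1-x_iz}.
\]
Consider the Hardy space of the disc $|z|<1/2$, with the orthogonal basis $z^i$. Multiplication by $H$ and the operator $B:P\mapsto(P-P(0))/z$ are bounded, and $T:P(z)\mapsto P(tz)$ is of trace class. Put
\[
b_j=\lceil jb/a\rceil-\lceil(j-1)b/a\rceil\geq1,\qquad W=(B^{b_a}HT)\cdots(B^{b_1}HT).
\]

\emph{Traces.} The $j$-th factor sends $z^i$ to $\sum_{i'\geq0}t^iQ_{i'-i+b_j}(\bx)z^{i'}$, where $Q_c=0$ for $c<0$. Hence the matrix entry $(W^\ell)_{00}$ is $\varphi(Q_\ell)(\bx)$. Similarly $\Tr W^\ell$ counts, with the weights of \eqref{dyck}, the lattice paths of period $(a\ell,b\ell)$ lying weakly above the line of slope $b/a$ through the origin. Let $W_0$ be $W$ with row and column $0$ deleted. Then $\Tr W_0^\ell$ counts those paths which do not touch the line.

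Translation by an integer vector $(j_0,h_0)$ with $ah_0-bj_0=1$ maps the first set of paths bijectively onto the second, and preserves vertical runs. If the $j$-th horizontal step has height $h$, then $i_j=\lfloor(ah-bj)/a\rfloor$. In one period $ah-bj$ meets each class modulo $a$ exactly $\ell$ times. So the translation adds $\ell$ to $\sum i_j$, and $\Tr W_0^\ell=t^\ell\Tr W^\ell$. Cramer's rule now gives
\[
\sum_{\ell\geq0}(W^\ell)_{00}z^\ell=\frac{\det(1-zW_0)}{\det(1-zW)}=\exp\sum_{\ell\geq1}(1-t^\ell)\Tr(W^\ell)\frac{z^\ell}{\ell}.
\]
By \eqref{Q}, this means $\varphi(p_\ell)(\bx)=\Tr W^\ell$.

\emph{The spectrum.} We have $Q_\mu(\bx)\geq0$, and skew Schur functions are nonnegative combinations of the $Q_\mu$ \cite[I.9, III.5, III.6]{Mac}. By Theorem \ref{th:rec}(2), the homomorphism $P\mapsto\varphi(P)(\bx)$ is therefore nonnegative on skew Schur functions. It sends the elementary symmetric functions to the Taylor coefficients of the entire function $\det(1+zW)$. So all minors of the Toeplitz matrix of these coefficients are nonnegative.

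By the theorem of Aissen, Edrei, Schoenberg and Whitney \cite{AESW}, a series with constant term $1$ and this property has the form $\exp(cz)\prod(1+y_iz)/\prod(1-y'_iz)$ with $c,y_i,y'_i\geq0$. Its zeros are thus negative, and the nonzero eigenvalues of $W$ are positive. Let $\by$ be their list, padded with zeros. Lidskii's theorem gives $p_\ell(\by)=\Tr W^\ell$, as required. That $y_1>0$ will follow from (1).

\emph{The estimates.} Write $H=G\cdot(1-tz)/(1-z)$ with $G=\sum\eta_cz^c$. By \eqref{Q}, we have $\eta_1=(1-t)\ep$ and $0\leq\eta_c\leq(1-t)\ep^c$ for $c\geq1$. Conjugation by $1-z$ turns $HT$ into $GT$, and turns $B$ into $z^i\mapsto z^{\max(i-1,0)}$. Therefore
\begin{equation}\label{queue}
p_\ell(\by)=\sum_{c_1,\dots,c_{a\ell}\geq0}\eta_{c_1}\cdots\eta_{c_{a\ell}}\sum_{(i_j)}t^{i_1+\cdots+i_{a\ell}},
\end{equation}
where $(i_j)$ runs over the solutions of period $a\ell$ of $i_j=\max(i_{j-1}+c_j-b_j,0)$.

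The return map of this recursion has the form $i\mapsto\max(i+\sum c_j-b\ell,\,i^*)$. If $\sum c_j<b\ell$ there is exactly one solution, and if $\sum c_j>b\ell$ there is none. If $\sum c_j=b\ell$, the solutions differ by constants, so the inner sum is at most $1/(1-t)$.

When all $c_j\leq1$, the zero sequence is a solution. Hence $p_\ell(\by)\geq(1+\eta_1)^{a\ell}$, and letting $\ell\to\infty$ gives $\log y_1\geq a\alpha$. By \eqref{Q} and \eqref{dyck}, $\varphi(p_1)$ is a nonnegative combination of products of power sums, of total degree $b$. The coefficients add up to $1$, by \eqref{queue} for the alphabet $(1,0,\dots)$. As $p_j\leq p_1^j$, this proves (1).

If $a<b$ and $c_1+\cdots+c_a=b$, then some $c_j\geq2$. So
\[
p_1(\by)\leq\Bigl(1+\eta_1+\frac1{1-t}\sum_{c\geq2}\eta_c\Bigr)^a,
\]
which gives (2). If $a=b=1$, then $\varphi(Q_1)=Q_1$ and $\varphi(Q_2)=Q_1^2+tQ_2$. Thus $\varphi(p_2)=(1-t)p_1^2+tp_2$ and $p_2(\by)\leq1+2(1-t)\ep+\ep^2$, which gives (3).
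\end{proof}

\subsection{The functions $Z_\sigma$}
For an $n$-sequence $\sigma$, let $\bar\sigma$ be $\sigma$ without its first two entries. Define
\[
Z_\varnothing(\bx,t)=p_1(\bx),\qquad Z_\sigma(\bx,t)=Z_{\bar\sigma}\bigl((\varphi_{m_1/n}\bx)^{f_1},t^{f_1}\bigr).
\]
This is homogeneous of degree $n$ in $\bx$. As in \eqref{iterate},
\begin{equation}\label{OZ}
O_\sigma(q)=q^{\delta(\sigma)}(1-t^{r(\sigma)})Z_\sigma(\bg,t),\qquad t=1/q.
\end{equation}

\begin{lemma}\label{l:Z}
Let $x_1=1$ and $Z=Z_\sigma(\bx,t)$. Then $0\leq\log Z\leq n\omega$. If $n>1$, then:
\begin{enumerate}
\item $\log Z\geq m_1\alpha$;
\item $\log Z\leq m_1\beta$, provided $m_1<n$ or $f_1>1$;
\item $\log Z\leq m_1\omega$, provided $\ep\leq t^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $n=1$ is clear. Otherwise let $\by=\varphi_{m_1/n}\bx$ and $\ell=\gcd(m_1,n)$. By induction on the length of $\sigma$, the first assertion applied to $\bar\sigma$ gives
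\begin{equation}\label{sandwich}
y_1^\ell\leq Z\leq p_{f_1}(\by)^{\ell/f_1}.
\end{equation}
Since $p_f^{1/f}$ decreases with $f$, Proposition \ref{p:alph} gives the first assertion, (1) and (2). Part (3) is the first assertion if $m_1=n$. It follows from (2) and \eqref{abo} if $m_1<n$.
\end{proof}

For an integer $\kappa\geq1$, call $(\bx,t)$ \emph{$\kappa$-small} if
\[
\ep\leq t^2\quad\text{and}\quad(\kappa-1)\ep\leq(1-t)(1-\ep).
\]
By \eqref{abo}, this implies $(\kappa-1)\beta\leq\kappa\alpha$. The property persists when $\kappa$ or $\ep$ decreases. It also passes to $(\bx^f,t^f)$, because $\ep_f:=\ep(\bx^f)\leq\ep^f$.

\begin{prop}\label{p:comp}
Suppose that $(\bx,t)$ is $\kappa$-small.
\begin{enumerate}
\item Let $f<f'$ be divisors of $r$. Let $\sigma$ be a $(\kappa r/f)$-sequence with $r(\sigma)=r/f$, and let $\sigma'$ be a $(\kappa r/f')$-sequence. Then $Z_\sigma(\bx^f,t^f)\geq Z_{\sigma'}(\bx^{f'},t^{f'})$.
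\item Let $\sigma\geq\sigma'$ be $n$-sequences with $r(\sigma)=r(\sigma')=r$, and suppose that the first entry of $\sigma$ is at most $\kappa r$. Then $Z_\sigma(\bx,t)\geq Z_{\sigma'}(\bx,t)$.
\end{enumerate}
\end{prop}
\begin{proof}
Normalize $x_1=1$.

(1) The first entry of $\sigma$ is at least $r/f$. Lemma \ref{l:Z}(1) and $\log(1+h)\geq h(1-h/2)$ give
\begin{equation}\label{flow}
\log Z_\sigma(\bx^f,t^f)\geq\frac rf(1-t^f)\Bigl(1-\frac\ep2\Bigr)\ep_f.
\end{equation}
On the other hand,
\[
\log Z_{\sigma'}(\bx^{f'},t^{f'})\leq\frac{\kappa r}{f'}\,\ep_{f'}\leq\frac r{f+1}\,\kappa\ep\,\ep_f.
\]
Now $1-t^f\geq f/(f+1)$, and smallness gives $\kappa\ep\leq1-t(1-\ep)\leq1-\ep/2$.

(2) We use induction on the length of $\sigma$. We may assume $\sigma>\sigma'$ and $m_1=\kappa r$. If $m_1'<m_1$, then $m_1'\leq(\kappa-1)r$ and $m_1'<n$. Lemma \ref{l:Z} gives
\[
\log Z_{\sigma'}\leq(\kappa-1)r\beta\leq\kappa r\alpha\leq\log Z_\sigma.
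\]

If $m'_1=m_1$, write $(m_1,n)=(a\ell,b\ell)$ with $\ell=\gcd(m_1,n)$, and let $\by=\varphi_{a/b}\bx$. We claim that $\ep(\by)\leq\ep$. For $a=b$ this is clear from Proposition \ref{p:alph}. For $a<b$ we have $a\leq\kappa$, and the same proposition gives
\[
\log(1+\ep(\by))\leq\kappa(\beta-\alpha)\leq\beta\leq\omega.
\]
So $(\by,t)$ is $(\ell/r)$-small. If $f_1<f_1'$, apply (1) to $\by$. If $f_1=f_1'$, apply the induction hypothesis to $\bar\sigma$, $\bar\sigma'$ and $(\by^{f_1},t^{f_1})$.
\end{proof}

\section{Extremal types}\label{s:ext}

\subsection{Reduction to types}
Put $t=1/q$ and $Z(\tau)=Z_\tau(\bg,t)$. The admissibility statement and part (3) of Theorem \ref{th:main} follow from Corollary \ref{c:formula}. For the rest, by \eqref{levi} and \eqref{OZ}, it suffices to compare the numbers $Z(\tau)$ for $\tau\in\calT_{\delta,r}$ and each prime power $q$.

Every nonempty type begins by passing to the alphabet $\bc=\varphi_{1/1}\bg$. From now on $\ep,\ep_f,\alpha,\beta,\omega$ refer to $\bc$. The series $H=\sum Q_j(\bc)z^j=\sum C_j(t)z^j$ is determined by the Catalan recursion $H(z)=1+zH(z)H(tz)$. Since $A(z)=A(tz)-zA(t^2z)$, we get $H=A(tz)/A(z)$. Hence $A(z)=\prod(1-c_iz)$ and $c_1=\lambda$. As $p_1(\bc)=p_1(\bg)$,
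\begin{equation}\label{lam}
\lambda(1+\ep)=(1-t)^{-1}.
\end{equation}
Put $L=\log\lambda$. For a type of multiplicity $m$, put $U(\tau)=\log Z(\tau)-mL$. By \eqref{sandwich}, or by \eqref{lam} if $m=1$,
\begin{equation}\label{U}
0\leq U(\tau)\leq m\omega.
\end{equation}

\begin{lemma}\label{l:const}
For all $q$ we have
\[
\ep\leq t^2,\qquad\omega\leq L/2,\qquad2\ep^2\leq\beta\leq(\sqrt2-1)L.
\]
For $q\geq4$ we also have
\[
\ep\leq\tfrac1{18},\qquad L\geq5.72\,\alpha,\qquad\beta\leq1.08\,\alpha,\qquad\omega\leq\tfrac43\alpha,\qquad4\ep^2\leq\alpha.
\]
\end{lemma}
\begin{proof}
By \eqref{lam}, $1+\ep$ is the least positive zero of
\[
A((1-t)w)=1-w+\frac{t^2w^2}{1+t}-\frac{t^6w^3}{(1+t)(1+t+t^2)}+\cdots.
\]
For $1\leq w\leq5/4$ the terms alternate and decrease in size. For $q\geq3$ and $w=1+t^2$, the first three terms have negative sum. The first five terms have sum less than $-10^{-3}$ for $(q,w)=(2,5/4)$, and less than $-10^{-5}$ for $(q,w)=(4,19/18)$. This proves both bounds for $\ep$. In particular $\lambda\geq1+t$.

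For $q=2$ we get $L\geq\log\frac85$, $\omega\leq\log\frac54$ and $\beta\leq\log\frac{29}{24}$. For $q\geq3$ we get $\beta\leq\omega\leq t^2\leq0.4L$. Also $\beta\geq(1-t)\ep\geq2\ep^2$, because $\exp h\leq1+h+h^2$ on $[0,1]$. The first line follows.

For $q=4$ we have $L/\alpha\geq\log\frac{24}{19}/\log\frac{25}{24}>5.72$. For $q=5$ we have $L/\alpha\geq\log1.2/\log1.032>5.72$. For $q\geq7$ we have $L/\alpha\geq(t-t^2/2)/((1-t)t^2)\geq q$. The remaining inequalities follow from \eqref{abo}, $\ep\leq1/18$ and $\beta\geq3\ep/4$.
\end{proof}

For a type of multiplicity $m$, the definition of $\delta$ telescopes to
\begin{equation}\label{tele}
2\delta=r+m(m-2)+\sum_{i\geq2}f_1\cdots f_{i-1}m_i(n_i-1).
\end{equation}

\begin{lemma}\label{l:K}
Let $\tau\in\calT_{\delta,r}$ have multiplicity $m$ and $n_2>1$. Put $K=m_2/2$ if $f_1>1$, put $K=m_2+m_3$ if $n_3=m$, and put $K=m_2$ otherwise. Then $K\leq2m$ and
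\begin{gather*}
2\delta\geq r+m(m-2)+K(m-1),\\
U(\tau)\leq\begin{cases}K\beta&\text{if }K\leq m,\\ m\beta+(K-m)(\omega-\beta)&\text{if }K\geq m.\end{cases}
\end{gather*}
If $f_1>1$, then moreover $U(\tau)\leq2K\ep^2$.
\end{lemma}
\begin{proof}
The bound for $\delta$ follows from \eqref{tele}; when $f_1>1$, use $f_1(n_2-1)\geq m/2$.

If $f_1>1$, Lemma \ref{l:Z}(3) for $\bc^{f_1}$ gives $U\leq m_2\ep^2=2K\ep^2\leq K\beta$. If $f_1=1$ and $n_3<m$, use Lemma \ref{l:Z}(2). If $n_3=m$, then $\tau$ begins with $(m,1,m,1)$. By Proposition \ref{p:alph}, the alphabet $\by=\varphi_{1/1}(\bc/\lambda)$ satisfies $0\leq\log y_1\leq\beta$ and $\log p_1(\by)=\omega$. Lemma \ref{l:Z}(3) for $\by$ gives $U\leq(m-m_3)\beta+m_3\omega$.
\end{proof}

We next need a supply of types. Fix an admissible pair $(\delta,r)$. For $e\geq1$ put
\[
S_e=2\delta/r-1-e(er-2).
\]
For a type in $\calT_{\delta,r}$ of multiplicity $er$, formula \eqref{tele} reads
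\begin{equation}\label{S}
S_e=\sum_{i\geq2}\kappa_i(n_i-1),\qquad\kappa_i=f_1\cdots f_{i-1}m_i/r\in\ZZ_{>0}.
\end{equation}
So $2\delta/r$ is an integer. It is even when $r$ is odd.

\begin{lemma}\label{l:avail}
Let $0\leq\kappa\leq e$ and $g=\gcd(e,\kappa)$. Suppose that $gr$ is even and that
\[
S_e\geq\kappa(er-1)+2g-1.
\]
Then $\calT_{\delta,r}$ contains a type of multiplicity $er$, which begins with $(er,1,\kappa r)$ if $\kappa>0$. In particular, the multiplicity $er$ occurs whenever it is even and at most $\sqrt{2\delta}$.
\end{lemma}
\begin{proof}
Let $j\geq0$ be the difference of the two sides. Begin with $er,1,\kappa r$ if $\kappa>0$, and with $er$ if $\kappa=0$. If $r$ is even, continue with $r/2$, then $j$ copies of the pair $2,1$, then the pair $2,2$. If $r$ is odd, then $e$, $\kappa$ and $j$ are even. In this case continue with $r$, then $j/2+1$ copies of $2,1$, then $1,1$. By \eqref{S}, the result lies in $\calT_{\delta,r}$. The last assertion is the case $\kappa=0$.
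\end{proof}

\subsection{Proof of Theorem \ref{th:size}}
The lower bound is \eqref{U}. The last assertion follows from Lemma \ref{l:avail} and Corollary \ref{c:formula}(2). We prove that $\log Z(\tau)\leq(\sqrt{2\delta}+2)L$. Note that $2\delta\geq m(m-1)$, so $m\leq\sqrt{2\delta}+1$.

If $m=1$ or $n_2=1$, then $Z(\tau)=p_m(\bc)$ and $U(\tau)\leq\omega\leq L$, which suffices. Otherwise Lemma \ref{l:K} bounds $\log Z(\tau)/(mL)$ by a piecewise linear function of $K/m\in[0,2]$. Its values at $0,1,2$ are $1$, $1+\beta/L\leq\sqrt2$ and $1+\omega/L\leq\sqrt3$. By concavity of the square root, $\log Z(\tau)\leq L\sqrt{m(m+K)}$. The same lemma gives $2\delta\geq(m-1)(m+K-1)$. Therefore
\[
m(m+K)\leq2\delta+2m+K-1\leq2\delta+4m-1\leq(\sqrt{2\delta}+2)^2.
\]
This proves Theorem \ref{th:size}. In what follows we assume $\delta>0$, since only the empty type has $\delta=0$.

\subsection{The lower bound}
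Let $er$ be the multiplicity of $\tau^-$. If $e\geq3$, then $2\delta\geq3r(3r-1)\geq4r^2$, and Lemma \ref{l:avail} gives a smaller type. So $e\leq2$.

Let $\tau\in\calT_{\delta,r}$. If its multiplicity exceeds $er$, then \eqref{U} and Lemma \ref{l:const} give
\[
\log Z(\tau^-)\leq\tfrac32erL\leq(e+1)rL\leq\log Z(\tau).
\]
Suppose its multiplicity is $er$. The pair $(\bc,t)$ is $2$-small, because $\ep\leq t^2\leq1/4$. If $\tau$ and $\tau^-$ have different entries $f_1$, apply Proposition \ref{p:comp}(1) with $\kappa=e$. Otherwise apply Proposition \ref{p:comp}(2) to $(\bc^{f_1},t^{f_1})$. In both cases $Z(\tau)\geq Z(\tau^-)$. This proves Theorem \ref{th:main}(1).

\subsection{The upper bound}
Assume $q\geq4$. Let $er$ now be the multiplicity of $\tau^+$, and put $S=S_e$. By Lemma \ref{l:avail} we have $2\delta<(e+2)^2r^2$, and $2\delta<(e+1)^2r^2$ if $er$ is odd. That is,
\begin{align}
S&\leq4er+4r+2e-2,\label{S1}\\
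S&\leq2er+r+2e-2\quad\text{if $er$ is odd}.\label{S2}
\end{align}

\emph{Types of smaller multiplicity.} Let $\tau\in\calT_{\delta,r}$ have multiplicity $e'r$, where $e'=e-j$ and $j\geq1$. We suppose that $Z(\tau)>Z(\tau^+)$ and derive a contradiction.

Let $\kappa$ be the integer $\kappa_2$ of $\tau^+$ if $\tau^+$ has $f_1=1$, and let $\kappa=0$ otherwise. By Lemma \ref{l:Z}(1), $U(\tau^+)\geq\kappa r\alpha$. Hence
\begin{equation}\label{bad}
U(\tau)>(5.72j+\kappa)r\alpha.
\end{equation}
Put $h=\min(\kappa,4)$ if $\kappa\leq5$, and $h=5$ if $\kappa\geq6$. From \eqref{U} and $\omega\leq\frac43\alpha$ we get $e'>4.29j+0.75h$. This implies
\begin{equation}\label{esize}
e'\geq4j+h,\qquad e'\geq5,\qquad e\geq\max(6,h+5).
\end{equation}

In particular $\tau$ has $n_2\geq e'>1$, so Lemma \ref{l:K} applies to it. We claim that $K/r\geq5j+h+1$. If $\tau$ has $f_1=1$, then $K/r$ is an integer. Since $\omega\leq2\beta$, we have $U(\tau)\leq K\beta\leq1.08K\alpha$. The claim then follows from \eqref{bad} and $5.72j+\kappa\geq1.08(5j+h)$. If $\tau$ has $f_1>1$, then $U(\tau)\leq2K\ep^2\leq K\alpha/2$. So $K/r>11j+2\kappa$, which is stronger than the claim.

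The bound for $\delta$ in Lemma \ref{l:K} says that $S\geq(K/r-2j)(e'r-1)-rj^2$. As $e'\geq j+h+3$, we obtain
\begin{align*}
S-(h+3)(er-1)&\geq(3j-2)(e'r-1)-rj(j+h+3)\\
&\geq(2j-2)(e'r-1)-j.
\end{align*}
Therefore
\begin{equation}\label{Sbig}
S\geq(h+3)(er-1)-1.
\end{equation}
There are three cases.
\begin{itemize}
\item \emph{$er$ is odd.} Then \eqref{S2} and \eqref{Sbig} give $r((h+1)e-1)\leq2e+h+2$. By \eqref{esize}, this forces $r=1$ and $h\leq1$. Thus $\tau^+=(e,1,1,1)$ and $S=e-1$, contradicting \eqref{Sbig}.
\item \emph{$er$ is even and $h=5$.} Then \eqref{S1} and \eqref{Sbig} give $4r(e-1)\leq2e+7$. This is false, because $e\geq10$.
\item \emph{$er$ is even and $h\leq4$.} Let $\kappa'$ be the least even integer greater than $h$, and let $g=\gcd(e,\kappa')$. Then $\kappa<\kappa'\leq h+2<e$. So $2g\leq e$, and $gr$ is even. By \eqref{Sbig},
\[
S-\kappa'(er-1)\geq er-2\geq2g-2.
\]
Equality throughout would force $r=1$, and then the left side is odd. So the left side is at least $2g-1$. Lemma \ref{l:avail} now gives a type beginning with $(er,1,\kappa'r)$. It is greater than $\tau^+$, a contradiction.
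\end{itemize}

\emph{Types of multiplicity $er$.} Every such type with $n_2>1$ satisfies
\begin{equation}\label{13}
m_2\leq13r.
\end{equation}
This is clear if $e<8$. If $e\geq8$, then \eqref{S} gives $S\geq\kappa_2n_2/2=m_2e/2$, and \eqref{13} follows from \eqref{S1}.

The pair $(\bc^f,t^f)$ is $13f$-small, because $(13f-1)18^{-f}\leq\frac23\leq\frac34\cdot\frac{17}{18}$. Apply Proposition \ref{p:comp}(2) to it, with $r/f$ in place of $r$. It shows that $Z(\tau)\leq Z(\tau_f^+)$ for every $\tau$ of multiplicity $er$ with $f_1=f$. Since $\tau^+$ is one of the $\tau^+_f$, this proves the inequality in Theorem \ref{th:main}(2).

Finally let $r$ be a prime power and $\tau^+=\tau^+_f$. Any other $\tau^+_{f'}$ has $f'\geq2f$. By Lemma \ref{l:Z}, \eqref{13} and \eqref{flow},
\[
U(\tau^+_{f'})\leq13r\,\ep^f\ep_f\leq\frac{13}{18}\cdot\frac rf\,\ep_f\leq\frac34\cdot\frac{35}{36}\cdot\frac rf\,\ep_f\leq U(\tau^+).
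\]
This completes the proof of Theorem \ref{th:main}(2).

\subsection{The residue fields $\FF_2$ and $\FF_3$}
Take $(\delta,r)=(95,1)$. Then \eqref{S} reads
\[
189-e(e-2)=\sum_{i\geq2}m_i(n_i-1),
\]
so $e\leq14$. For $e=14$ the left side is $21$, while the right side is $13$ or at least $26$. For $e=13$ the left side is $46$, while the right side is a multiple of $12$. For $e=12$ the left side is $69$. The right side is at least $71$ if $m_2\geq6$, and equals $55$ if $m_2=5$. The value $m_2=4$ occurs, by Lemma \ref{l:avail}.

So $\tau^+$ begins with $(12,1,4,1)$. By \eqref{sandwich}, $Z(\tau^+)\leq p_1(\varphi_{1/3}\bc)^4=(C_3(t)/(1-t))^4$. Hence
\[
q^{-95}M^*_{95,1}(q)\leq\frac{(1+2t+t^2+t^3)^4}{(1-t)^3}.
\]
The right side is less than $255$ for $q=2$, and less than $36.7$ for $q=3$.

Now let $\gamma$ have characteristic polynomial $X^{11}-\pi^{20}$, which is irreducible and separable for these $q$. The generators $(u,v)=(\gamma,\pi)$ give the $20$-sequence $(11,1)$. So $(\delta,r)=(95,1)$, and \eqref{iterate} gives
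\[
q^{-95}O_\gamma=\calD_{11,20}(H_1;t)=\sum t^{i_1+\cdots+i_{10}}.
\]
The sum is over nonnegative integers with $i_{10}\leq1$, $i_5\leq i_6+1$, and $i_j\leq i_{j+1}+2$ for the other $j\leq9$. Summing over $i_1,\dots,i_{10}$ in turn gives $286.4\ldots$ for $q=2$ and $37.01\ldots$ for $q=3$. In both cases $O_\gamma>M^*_{95,1}(q)$. This proves Theorem \ref{th:main}(4).

\begin{thebibliography}{99}
\bibitem{AESW} M. Aissen, A. Edrei, I. J. Schoenberg and A. Whitney, \emph{On the generating functions of totally positive sequences}, Proc. Nat. Acad. Sci. USA 37 (1951), 303--307. Proofs in J. Analyse Math. 2 (1952), 93--109.
\bibitem{CR} L. Carlitz and J. Riordan, \emph{Two element lattice permutation numbers and their $q$-generalization}, Duke Math. J. 31 (1964), 371--388.
\bibitem{CKL} S. Cho, T. Kang and Y. Lee, \emph{Stable orbital integrals for classical Lie algebras and smooth integral models}, arXiv:2411.16054.
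\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
\bibitem{He} X. He, \emph{Geometric and homological properties of affine Deligne--Lusztig varieties}, Ann. of Math. 179 (2014), 367--404.
\bibitem{HN} X. He and S. Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. 150 (2014), 1903--1927.
\bibitem{KT} O. Kivinen and C.-C. Tsai, \emph{Shalika germs for tamely ramified elements in $GL_n$}, arXiv:2209.02509 (revised version).
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{O1} A. Oblomkov, \emph{Cabling and equisingularity for lattice counts on plane curve singularities}, arXiv:2611.39280.
\bibitem{O2} A. Oblomkov, \emph{Motivic polynomiality and elliptic Hall operators for plane branches}, arXiv:2612.10126.
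\bibitem{Y} Z. Yun, \emph{Orbital integrals and Dedekind zeta functions}, arXiv:1303.2420.
\end{thebibliography}

\end{document}
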